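\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Ci}{\mathcal{C}^{\infty}}
\newcommand{\bigo}{\mathcal{O}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\Fo}{\mathcal{F}}
\newcommand{\Da}{\mathcal{D}}
\newcommand{\Al}{\mathcal{A}}
\newcommand{\om}{\omega}
\newcommand{\op}{\operatorname}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\kk}{\Bigl(\frac{k}{2\pi}\Bigr)}

\title{Quantization of compact symplectic manifolds\\ with exponentially small remainders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

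\begin{abstract}
We construct quantum spaces for any compact prequantizable symplectic manifold, with any smooth compatible almost complex structure, such that the kernel of the projector is exactly of WKB form on a fixed neighborhood of the diagonal and is $\bigo(e^{-ck})$ elsewhere. No integrability or analyticity is assumed. We also show that every projector in the class introduced by Charles lies within $\bigo(k^{-\infty})$ of a projector with Gaussian decay.
\end{abstract}

The quantum spaces of a compact K\"ahler manifold consist of holomorphic sections, and they are studied through the asymptotics of the Bergman kernel. On a general symplectic manifold a substitute has to be chosen. Charles \cite{Ch1}, following Boutet de Monvel and Guillemin \cite{BG}, isolated the properties required of the projector, constructed projectors having them, and derived the Berezin-Toeplitz calculus. His description of the kernel holds modulo $\bigo(k^{-\infty})$. It therefore gives no asymptotics at distances much larger than $\sqrt{k^{-1}\log k}$ from the diagonal, where the main term is itself $\bigo(k^{-\infty})$.

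Exponentially small remainders are known for real analytic K\"ahler metrics, and for the Bergman kernel analyticity is conjectured to be necessary. We prove that it is not necessary once the quantum spaces may be chosen. Under the hypotheses of \cite{Ch1}, the remainder can be made exponentially small everywhere and identically zero near the diagonal.

\section{Statement of the results}

Throughout, $(M,\om)$ is a compact symplectic manifold of dimension $2n$ and $j$ is a smooth compatible almost complex structure. We are given a Hermitian line bundle $L$ with a unitary connection $\nabla$ of curvature $\frac1i\om$, and a smooth Hermitian vector bundle $A$. We write $g=\om(\cdot,j\cdot)$, $d$ for the distance of $g$, and $\mu=\om^n/n!$.

Sections of $L^k\otimes A$ carry the $L^2$ product defined by $\mu$, and operators are identified with their Schwartz kernels. Iterated covariant derivatives $\nabla^m$ are taken with fixed connections on $A$ and $TM$. A \emph{symbol} is a sequence of smooth sections with an expansion $a(\cdot,k)\sim\sum_{\ell\geqslant0}k^{-\ell}a_\ell$ in the $\Ci$ topology.

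\subsection*{Existence of the projector}

\begin{theo}\label{th:main}
For any $(M,\om,j,L,A)$ there exist finite dimensional subspaces $\Hi_k\subset\Ci(M,L^k\otimes A)$ whose orthogonal projectors satisfy
\begin{equation}\label{eq:main}
\Pi_k(x,y)=\kk^nE^k(x,y)\,\sigma(x,y,k)+R_k(x,y),
\end{equation}
where
\begin{itemize}
\item $E$ is a smooth section of $L\boxtimes\overline L$ such that $E(x,x)=1$, $E(y,x)=E(x,y)^*$, $|E|<1$ off the diagonal, and $(\nabla_{\overline Z}\boxtimes\id)E$ vanishes to second order on the diagonal for every section $Z$ of $T^{1,0}M$;
\item $\sigma$ is a symbol with values in $A\boxtimes\overline A$, and $\sigma_0(x,x)=\id$;
\item $R_k$ vanishes on a neighborhood of the diagonal independent of $k$, and there is $c>0$ such that $\nabla^mR_k=\bigo(e^{-ck})$ uniformly on $M^2$ for every $m$.
\end{itemize}
\end{theo}

Theorem 1.1 of \cite{Ch1} has the same hypotheses and the same conditions on $E$. Its conclusion is an expansion $(k/2\pi)^nE^k\sum_{\ell\in\mathbb Z}k^{-\ell}\sigma_\ell$ modulo $\bigo(k^{-\infty})$, in which $\sigma_\ell$ vanishes to order $-3\ell$ on the diagonal when $\ell<0$. Our spaces are therefore among those of \cite{Ch1}, and the Toeplitz calculus developed there applies to them.

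We will see that $\log|E|=-\frac14d^2+\bigo(d^3)$ and that $\nabla E$ vanishes on the diagonal. Hence $|\nabla^mE^k|\leqslant C_mk^{m/2}(1+\sqrt k\,d)^m|E|^k$ near the diagonal, and \eqref{eq:main} has the following consequence.

\begin{cor}\label{cor:gauss}
There is $c>0$ such that for every $m$
$$|\nabla^m\Pi_k(x,y)|\leqslant C_m\,k^{n+m/2}\,e^{-ck\,d(x,y)^2}\qquad\text{on }M^2 .$$
For large $k$, we have $C^{-1}k^n|E|^k\leqslant|\Pi_k|\leqslant Ck^n|E|^k$ on a fixed neighborhood of the diagonal.
\end{cor}

The lower bound shows that the exponential rate is the true one at small fixed distances. Moreover, no choice of spaces allows a smaller function of $\sqrt k\,d$ than a Gaussian. Indeed, every projector of \cite{Ch1} satisfies $(2\pi/k)^n|\Pi_k(x,y)|\to e^{-t^2/4}$ when $\sqrt k\,d(x,y)\to t$.

The construction goes as follows. We first quantize an auxiliary real analytic almost complex structure and obtain a space $\Hi^0$. In $\Hi^0$ we consider wave packets $e_x$ whose shape is prescribed by $j(x)$. They are only smooth in $x$, but their scalar products have the form \eqref{eq:main}. The difficulty is to make them resolve the identity up to $\bigo(e^{-ck})$. We write an exact resolution involving excited packets, reduce it to the $e_x$ by integration by parts, and arrange that the $\bigo(k^{-\infty})$ remainder is a \emph{positive} combination of excited packets. Such a remainder can be absorbed by adding to $e_x$ a tiny, rapidly oscillating term.

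\subsection*{Gaussian representatives}

Suppose that $A$ is a subbundle of a Hermitian bundle $\mathbf A$. Consider orthogonal projectors $\Pi'_k$, acting on sections of $L^k\otimes\mathbf A$, which have the expansion of \cite{Ch1} with $\sigma_0(x,x)$ the projector onto $A_x$. The Bergman projector of a smooth K\"ahler metric and the projector onto the kernel of the spin-c Dirac operator are examples \cite[Remark 1.2, Theorem A.1]{Ch1}.

\begin{theo}\label{th:rep}
For any such family there exist orthogonal projectors $\Pi''_k$ such that $\Pi''_k-\Pi'_k$ is $\bigo(k^{-\infty})$ with all its derivatives, and
$$|\Pi''_k(x,y)|\leqslant Ck^ne^{-ck\,d(x,y)^2}\qquad\text{on }M^2.$$
\end{theo}

\subsection*{Comparison with other approaches}

\subsubsection*{Smooth data}
Kernels with a complex phase and no negative $\ell$ already occur in the Boutet de Monvel-Guillemin theory, modulo $\bigo(k^{-\infty})$; see \cite{ShZe}. The best decay that we know of on general symplectic manifolds is $k^ne^{-c\sqrt k\,d}$. It is due to Ma and Marinescu \cite{MM} for the spin-c Dirac operator and to Kordyukov, Ma and Marinescu \cite{KMM} for the Bochner Laplacian; see also \cite{Fa}.

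For smooth K\"ahler metrics, Christ \cite{Cr1} bounds the Bergman kernel at a fixed distance from the diagonal by $\exp(-h(k)\sqrt{k\log k})$ with $h(k)\to\infty$, and his examples \cite{Cr0} show that this form is optimal. Zelditch conjectured that exponential decay forces analyticity, and Christ \cite{Cr2} proved this for weights on $\C^n$ depending only on $\op{Re}z$. For Gevrey metrics, asymptotics on shrinking neighborhoods of the diagonal are given in \cite{Xu}.

\subsubsection*{Analytic K\"ahler metrics}
In this case the Bergman kernel has an expansion with remainder $\bigo(e^{-ck})$, by Rouby, Sj\"ostrand and V\~u Ng\d{o}c \cite{RSV} and Deleporte \cite{De}; see also \cite{Ch2,HX}. These are the results closest to Theorem \ref{th:main}. They also give factorial bounds on the coefficients, which we do not claim.

Our spaces are not canonical, and they need not consist of holomorphic sections when $j$ is integrable. So there is no conflict with Zelditch's conjecture, and we prove nothing new about the Bergman or spin-c projectors themselves.

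\subsubsection*{Borrowed ideas}
The auxiliary projector is defined by functional calculus, as in \cite{Ch1}. It is estimated by complex deformation, in the tradition of \cite{BC} and \cite{Sj}. Complex Lagrangian states on K\"ahler manifolds are studied in \cite{DL}. Proposition \ref{prop:jac} is a variant of the Kuranishi trick, Proposition \ref{prop:conn} is modeled on Fedosov's connection \cite{Fe}, and the norm of Section \ref{sec:DA} is that of the Drury-Arveson space \cite{Ar}.

\subsection*{Outline of the paper}

Section \ref{sec:E} constructs $E$. The auxiliary projector is studied in Section \ref{sec:aux}, and its image is described locally in Section \ref{sec:fock}. Theorems \ref{th:main} and \ref{th:rep} are proved in Sections \ref{sec:exist} and \ref{sec:rep}.

We omit the index $k$ and assume $k$ large; for the remaining values take $\Hi_k=0$ and $\sigma=0$. The letters $c,C$ denote positive constants independent of $k$.

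We use the following facts from \cite[Theorems 3.8, 3.15 and Proposition 3.16]{Ch1}. The kernels having the expansion recalled above, with $\sigma_0$ arbitrary, form a $*$-algebra $\Al_0$. It has a filtration with $\Al_m\Al_p\subset\Al_{m+p}$, in which asymptotic sums exist. The map $\sigma_0|_{\op{diag}}$ is an algebra morphism with kernel $\Al_1$. Elements of $\Al_m$ have norm $\bigo(k^{-m/2})$, and $\Al_\infty=\bigcap\Al_m$ consists of the kernels that are $\bigo(k^{-\infty})$ with all their derivatives.

\section{Complex Lagrangian discs and the section $E$}\label{sec:E}

\subsection{Analytic data}

By \cite{KL}, $M$ has a real analytic structure for which $\om$ is analytic. We fix one. By \cite{Gr}, $M$ embeds analytically in a Euclidean space and smooth tensors can be approximated by analytic ones. Polar decomposition of an analytic metric close to $g$ gives an analytic compatible structure $j_0$, as $\mathcal C^0$-close to $j$ as we wish. The required closeness is fixed in Lemma \ref{lem:complete}. Set $g_0=\om(\cdot,j_0\cdot)$.

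The bundle $A$ is isometric to the image of a family of orthogonal projectors $\pi(x)$ of some $\C^q$. Nearby families have isometric images, so we may take $\pi$ analytic. The bundle $L$ has local unitary frames with analytic connection forms, and the transition functions between these are analytic.

Thus $\om,j_0,g_0,\pi,L,\nabla$ extend holomorphically to a complexification $\widetilde M$, and we keep the same letters. We identify $\overline L$ with $L^{-1}$. For a holomorphic section $F$, we write $F^*$ for the holomorphic extension of the adjoint of $F|_M$.

Moser's argument, applied with the radial homotopy to the exponential map of $g_0$, gives symplectic charts $\kappa_x:(T_xM,0)\to(M,x)$. They are tangent to the identity and analytic in all variables. For $a\in\{j,j_0\}$, let $\Lambda^+_a(x)$ and $\Lambda_a^-(x)$ be the images under $\kappa_x$ of small balls in the $(1,0)$ and $(0,1)$ spaces of $a(x)$. These are conjugate complex Lagrangian discs in $\widetilde M$, so $L$ is flat on each of them. They depend smoothly on $x\in M$ if $a=j$, and holomorphically on $x\in\widetilde M$ if $a=j_0$.

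\subsection{The sections $E_{ab}$}

Let $a,b\in\{j,j_0\}$ and let $x$ be close to $y$. By positivity, $\Lambda_a^-(x)$ and $\Lambda_b^+(y)$ meet transversally at a single point $s$. Define
$$E_{ab}(x,y):L_y\to L_x$$
as parallel transport from $y$ to $s$ in $\Lambda_b^+(y)$, followed by parallel transport from $s$ to $x$ in $\Lambda_a^-(x)$. This section is smooth, and it is holomorphic in each variable attached to $j_0$.

\begin{lem}\label{lem:E}
\begin{enumerate}
\item At real points, $E_{ab}(x,y)^*=E_{ba}(y,x)$.
\item In an analytic Darboux chart, let $T(x,y)$ be the transport along the segment from $y$ to $x$. At real points,
$$E_{ab}(x,y)=T(x,y)\exp\bigl(Q_y(x-y)+\bigo(|x-y|^3)\bigr),$$
where $Q_y$ is a quadratic form with negative definite real part. If $a=b$, then $Q_y(\xi)=-\frac14\om(\xi,a(y)\xi)$.
\item The covariant derivative of $E_{j_0b}(\cdot,y)$ vanishes at every point of $\Lambda^+_b(y)$.
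\end{enumerate}
\end{lem}

\begin{proof}
The first assertion follows by conjugating and reversing the path.

For the second, write $\xi=x-y=\xi^++\xi^-$ with $\xi^+$ of type $(1,0)$ for $b(y)$ and $\xi^-$ of type $(0,1)$ for $a(y)$. Then $s-y=\xi^++\bigo(|\xi|^2)$, and both arcs can be chosen within $\bigo(|\xi|^2)$ of their chords. Stokes' formula gives the expansion with $Q_y(\xi)=\frac i2\om(\xi^+,\xi^-)$. Since $\xi$ is real,
$$\op{Re}Q_y(\xi)=\tfrac i4\bigl(\om(\xi^+,\overline{\xi^+})-\om(\xi^-,\overline{\xi^-})\bigr),$$
which is negative for $\xi\neq0$. If $a=b$, then $\xi^-=\overline{\xi^+}$, and we get the stated value.

Finally, let $x$ be close to $x_1\in\Lambda_b^+(y)$. Then $s-x_1=\bigo(|x-x_1|)$. So $E_{j_0b}(x,y)$ differs from $T(x,x_1)E_{j_0b}(x_1,y)$ by the holonomy of a loop of length $\bigo(|x-x_1|)$. This holonomy is $1+\bigo(|x-x_1|^2)$.
\end{proof}

We set
$$E=E_{jj},\qquad E_0=E_{j_0j_0},\qquad F_x=E_{j_0j}(\cdot,x),$$
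and we extend $E$ to $M^2$ with a symmetric cutoff. By the first two assertions of the lemma, $E$ has the properties required in Theorem \ref{th:main}. The section $E_0$ has the same properties near the diagonal, relative to $j_0$.

\subsection{An exact reproducing formula}

Fix $\chi\in\Ci_0([0,2),[0,1])$ equal to $1$ on $[0,1]$, and put
$$\chi_x(y)=\chi(|\kappa_x^{-1}y|_g/r_0),\qquad \chi_\Delta(x,y)=\chi_x(y)\chi_y(x).$$
The radius $r_0$ is so small that all holomorphic objects attached to $x$ are defined on a complex ball much larger than the support of $\chi_x$.

\begin{prop}\label{prop:jac}
There is a smooth function $J(x;y,y')$, defined for $x\in M$ and for $y,y'\in\widetilde M$ close to $x$, and holomorphic in $(y,y')$, with the following property. If $r_0$ is small, then uniformly on $M^2$
$$\chi_\Delta E_0^k(y,y')=\kk^n\int_M\chi_x(y)\chi_x(y')\,F_x^k(y)\,J(x;y,y')\,F_x^{*k}(y')\,d\mu(x)+\bigo(e^{-ck}).$$
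\end{prop}

\begin{proof}
Write $F_x(y)F_x^*(y')=E_0(y,y')e^{-\Psi(x;y,y')}$ with $\Psi(x;x,x)=0$. Let $s=\Lambda^-_{j_0}(y)\cap\Lambda^+_{j_0}(y')$. Then $e^{-\Psi}$ is the holonomy of the quadrilateral with vertices
$$s,\qquad \Lambda_j^-(x)\cap\Lambda^+_{j_0}(y'),\qquad x,\qquad\Lambda^-_{j_0}(y)\cap\Lambda_j^+(x).$$
By transversality its sides have length $\bigo(|x-s|)$, so $\Psi=\bigo(|x-s|^2)$.

The map $(y,y')\mapsto s$ is a holomorphic submersion, because $s(y,y)=y$. Taylor's formula in the variable $s$, followed by a partition of unity in $x$, gives
$$\Psi=\tfrac12g_0(\Xi\xi,\xi),\qquad\xi=\kappa_s^{-1}(x)\in T_s\widetilde M .$$
Here $\Xi$ is a $g_0$-symmetric endomorphism of $T_s\widetilde M$, smooth in $x$ and holomorphic in $(y,y')$. For real $y$ we have $\Psi(x;y,y)=-\log|F_x(y)|^2$, so $\Xi(x;x,x)$ is real and positive definite.

Put $w=\Xi^{1/2}\xi$. For fixed $(y,y')$, the map $x\mapsto w$ takes its values in the fixed vector space $T_s\widetilde M$. Define $J$ by $w^*(\om_s^n/n!)=J\mu$. Note that $\om_s^n/n!$ is the volume form of $g_0(s)$.

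If $d(y,y')\geqslant\delta>0$, both sides of the formula are exponentially small by Lemma \ref{lem:E}. It remains to prove that, for $d(y,y')\leqslant\delta\ll r_0$,
$$\kk^n\int_M\chi_x(y)\chi_x(y')\;w^*\bigl(e^{-kg_0(w,w)/2}\,\om_s^n/n!\bigr)=1+\bigo(e^{-ck}).$$
Identify $T_s\widetilde M$ with $\C^{2n}$ by an orthonormal frame. Move $y'$ to $y$, and then move $\Xi$ linearly to the identity. Along this homotopy, $\op{Re}g_0(w,w)\geqslant cr_0^2$ wherever the cutoffs vary. The form being pulled back is holomorphic of top degree, hence closed. By Stokes' formula, the integral changes by $\bigo(e^{-ck})$. At the end of the homotopy $w=\kappa_y^{-1}(x)$ is real, and we are left with a truncated Gaussian integral, equal to $1+\bigo(e^{-ck})$.
\end{proof}

\section{An auxiliary projector}\label{sec:aux}

Let $P$ be the self-adjoint operator on $L^2(M,L^k\otimes\C^q)$ with kernel
$$P(x,y)=\kk^n\chi_\Delta(x,y)\,E_0^k(x,y)\,\pi(x)\pi(y).$$
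It belongs to the algebra $\Al_0$ of $j_0$, and its symbol $\pi$ is idempotent. So $\|P^2-P\|=\bigo(k^{-1/2})$. Let $\Pi^0$ be the spectral projector of $P$ for the part of the spectrum near $1$, and let $\Hi^0$ be its image. Then $\|\Pi^0-P\|=\bigo(k^{-1/2})$. Since $\op{tr}P^2=\bigo(k^n)$, we have $\dim\Hi^0=\bigo(k^n)$.

\subsection{Packets}

A \emph{packet} centered at $x\in M$ is a section $f=(k/2\pi)^{n/2}\chi_fF^k\alpha$ built from the following data on a ball $B\subset\widetilde M$ containing $x$.
\begin{itemize}
\item The \emph{phase} $F$ is a nonvanishing holomorphic section of $L$, with $|F(x)|=1$ and $|F(y)|\leqslant e^{-c\,d(x,y)^2}$ for real $y$. Moreover $\nabla F$ vanishes at every point of a complex disc $\Lambda_F\ni x$, whose tangent space at $x$ is the $(1,0)$ space of some compatible complex structure.
\item The \emph{amplitude} $\alpha:B\to\C^q$ is holomorphic, with supremum norm $\|\alpha\|<\infty$.
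\item The cutoff $\chi_f\in\Ci_0(B\cap M)$ equals $1$ near $x$.
\end{itemize}
By Lemma \ref{lem:E}, $F_x$ and $E_0(\cdot,x)$ are phases. If two packets $f,f'$ have close centers, then $\overline{\Lambda_{F'}}$ and $\Lambda_F$ meet at one point $s$, and we set
$$[F',F]=F'^*(s)F(s)\in\C .$$

In the next proposition, the phases and cutoffs range over compact smooth families. The constants are uniform over these families and do not depend on the amplitudes.

\begin{prop}\label{prop:pair}
Let $\psi$ be holomorphic near $\{0,1\}$, and let $f,f'$ be packets centered at $x,x'$.
\begin{enumerate}
\item For every $\delta>0$ there is $c>0$ such that $|f'^*\psi(P)f|\leqslant Ce^{-ck}\|\alpha\|\|\alpha'\|$ whenever $d(x,x')\geqslant\delta$.
\item There is $\delta>0$ such that, whenever $d(x,x')\leqslant\delta$,
$$f'^*\psi(P)f=[F',F]^k\,a(k),\qquad|a(k)|\leqslant C\|\alpha\|\|\alpha'\|.$$
\item If the amplitudes are independent of $k$ and all data depend smoothly on a parameter, then $a$ is a symbol in this parameter. Its leading coefficient depends on $\alpha$ only through $\alpha(s)$.
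\end{enumerate}
\end{prop}

\subsection{Proof of Proposition \ref{prop:pair}}

We may assume $\|\alpha\|,\|\alpha'\|\leqslant1$.

\subsubsection*{The deformation}
Let $\mathcal V$ be the span of the components of an analytic embedding of $M$. For $\varphi\in\mathcal V$, define $X$ by $\om(X,\cdot)+d\varphi=0$ and put $D=\nabla_X+ik\varphi$. The flow of $X$ lifts to a flow $\Phi_t$ of automorphisms of $(L,\nabla)$, unitary for real $t$, whose action on sections is generated by $D$. When $\varphi$ is small, $\Phi_t$ is defined near $M$ in $\widetilde M$ for complex $|t|\leqslant2$, and it still preserves $\nabla$.

Define $f_t$, $f'^*_t$ and $P_t$ on $M$ by pulling back the holomorphic factors of $f$, $f'^*$ and $P$ by $\Phi_t$, leaving the cutoffs unchanged. These objects are holomorphic in $t$. We denote the pulled back phases by $F_t$, $F'^*_t$ and $E_t$.

On the complexified diagonal we have $E_0=1$ and $\nabla E_0=0$. Hence $E_t=1$ and $\nabla E_t=0$ on the diagonal of $M^2$. For small $\varphi$, the function $\log|E_t|$ is $\mathcal C^2$-close to $\log|E_0|$. Therefore
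\begin{equation}\label{eq:Et}
|E_t(x,y)|\leqslant e^{-c\,d(x,y)^2}\qquad\text{on }\op{supp}\chi_\Delta ,
\end{equation}
and $\|P_t\|=\bigo(1)$ by the Schur test.

For real $t$, the operator $P_t$ is unitarily conjugate to $P$ up to $\bigo(e^{-ck})$, so $\|P_t^2-P_t\|=\bigo(k^{-1/2})$. Apply the two-constants theorem to the subharmonic function $\log\|P_t^2-P_t\|$ on the upper half disc. We get $\|P_t^2-P_t\|=\bigo(k^{-\eta})$ for $t\in[0,i]$, with some $\eta>0$. Now
$$(\lambda-P_t)^{-1}=(\lambda-1+P_t)\bigl(\lambda^2-\lambda-(P_t^2-P_t)\bigr)^{-1}.$$
So for $t\in[0,i]$ the resolvent is bounded on small circles around $0$ and $1$, and Cauchy's formula defines a bounded family $\psi(P_t)$. Expanding the last factor in a Neumann series, we obtain for every $N$ a polynomial $p_N$, depending only on $\psi$ and $N$, such that
\begin{equation}\label{eq:poly}
\psi(P_t)=p_N(P_t)+\bigo(k^{-N}).
\end{equation}

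\subsubsection*{Invariance of the pairing}
There is $c_0>0$, independent of the small function $\varphi$, such that all pulled back phases have modulus at most $e^{-2c_0}$ wherever the cutoffs vary. Since $X$ is divergence free,
$$\dot f_t=Df_t+\bigo(e^{-c_0k}),\quad \dot f'^*_t=-f'^*_tD+\bigo(e^{-c_0k}),\quad\dot P_t=[D,P_t]+\bigo(e^{-c_0k}).$$
The last equation passes to the resolvent, and hence to $\psi(P_t)$. When we differentiate $f'^*_t\psi(P_t)f_t$, the terms containing $D$ cancel. The norms of $f_t$ and $f'^*_t$ are $\bigo(k^{n/2}e^{Ck|\varphi|})$. So for small $\varphi$,
\begin{equation}\label{eq:inv}
f'^*\psi(P)f=f'^*_i\,\psi(P_i)\,f_i+\bigo(e^{-c_0k/2}),
\end{equation}
where the index $i$ stands for $t=\sqrt{-1}$.

\subsubsection*{Distant centers}
Since $\nabla F(x)=0$, Taylor's formula in $t$ gives
$$\log|F_i(y)|\leqslant-c\,d(x,y)^2-\varphi(y)+C|\varphi|\,d(x,y)+C|\varphi|^2\leqslant-\varphi(x)+C'|\varphi|^2 .$$
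Likewise $\log|F'^*_i|\leqslant\varphi(x')+C'|\varphi|^2$. If $d(x,x')\geqslant\delta$, choose $\varphi$ of small fixed norm with $\varphi(x)-\varphi(x')\geqslant c\delta|\varphi|$. The first assertion then follows from \eqref{eq:inv}.

\subsubsection*{Close centers}
The map $(y,\varphi)\mapsto\Phi_i(y)$ from $M\times\mathcal V$ to $\widetilde M$ is a submersion along $M\times\{0\}$. So we can choose a real point $y_0$ and a function $\varphi=\bigo(d(x,x'))$ with $\Phi_i(y_0)=s$. Locally, this choice can be made smooth in the parameters. Then
$$\nabla F_i(y_0)=0,\qquad\nabla F'^*_i(y_0)=0,\qquad F'^*_i(y_0)F_i(y_0)=[F',F].$$
For small $\delta$, the function $\log|F_i|$ is $\mathcal C^2$-close to $\log|F|$ and has a critical point at $y_0$. Hence
$$|F_i(y)|\leqslant|F_i(y_0)|\,e^{-c\,d(y,y_0)^2}\qquad\text{on }\op{supp}\chi_f ,$$
and similarly for $F'^*_i$. It follows that $\|f_i\|\|f'^*_i\|\leqslant C|[F',F]|^k$. Decreasing $\delta$, we also have $|[F',F]|\geqslant e^{-c_0/4}$. So \eqref{eq:inv} proves the second assertion.

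For the third, it suffices by \eqref{eq:poly} to expand $[F',F]^{-k}f'^*_iP_i^mf_i$. This is $(k/2\pi)^{n(m+1)}$ times a Laplace integral over $M^{m+1}$. Its exponent vanishes to second order at the real point $(y_0,\dots,y_0)$. By \eqref{eq:Et} and the bounds above, the real part of the exponent is at most $-c\sum_ld(y_l,y_0)^2$. The stationary phase theorem \cite[Theorem 7.7.5]{Ho} gives a uniform expansion in powers of $k^{-1}$ with smooth coefficients. The leading coefficient involves only the values of the amplitudes at $s$.

Finally, a derivative in the parameter multiplies the amplitudes by $\bigo(k)$, without changing their domain. By the second assertion, the derivatives of $a$ of order $m$ are $\bigo(k^m)$. The local inequality $\|u\|_{\mathcal C^m}^2\leqslant C\|u\|_{\mathcal C^0}\|u\|_{\mathcal C^{2m}}$ then shows that the expansion holds in $\Ci$. \qed

\begin{cor}\label{cor:off}
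If $\psi$ vanishes near $0$, the kernel of $\psi(P)$ is exponentially small outside any neighborhood of the diagonal. This applies in particular to $\Pi^0$.
\end{cor}

\begin{proof}
Write $\psi(P)=P\psi_1(P)P$ with $\psi_1(\lambda)=\psi(\lambda)/\lambda^2$. The columns of $P(\cdot,y)$ are $(k/2\pi)^{n/2}$ times packets centered at $y$.
\end{proof}

\section{Local Fock spaces}\label{sec:fock}

\subsection{The Bargmann transform at a point}

Choose local unitary frames of $(TM,j)$, $L$ and $A$. For each $x$, the chart $\kappa_x$ gives coordinates $z\in\C^n$ with $\om=i\sum dz_l\wedge d\bar z_l$. On $\widetilde M$, the functions $z$ and $\bar z$ are independent holomorphic coordinates, and $\Lambda^+_j(x)=\{\bar z=0\}$. We trivialize $L$ by radial transport, so that $\nabla=d+\frac12(z\cdot d\bar z-\bar z\cdot dz)$.

The sections $\beta_\zeta=\exp(z\cdot\bar\zeta-|z|^2/2)$ satisfy $\nabla\beta_\zeta=(\bar\zeta-\bar z)\cdot dz\otimes\beta_\zeta$. Up to a constant factor, they are phases centered at $z=\zeta$. Extending the bracket by homogeneity, we have
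\begin{equation}\label{eq:brackets}
[\beta_\zeta,\beta_{\zeta'}]=e^{\zeta\cdot\bar\zeta'},\qquad[\beta_\zeta,F_x]=1,\qquad[\beta_{0,x},\beta_{0,y}]=E(x,y).
\end{equation}
Here $\beta_{0,x}$ is the section $\beta_0$ attached to $x$. The last two identities hold because $\beta_{0,x}$ and $F_x$ are flat along $\Lambda_j^+(x)$.

For an entire function $p$ with values in $A_x\subset\C^q$ and a section $u$ of $L^k\otimes\C^q$, set
$$\iota_xp=\kk^{n/2}\chi_x\,p(z)\,\beta_0^k,\qquad B_xu(\zeta)=\kk^{n/2}\pi(x)\int\chi_x\,\overline{\beta_\zeta^k}\,u\,d\mu .$$
The function $B_xu$ is entire. Let $e_x:L_x^k\otimes A_x\to\Hi^0$ be the restriction of $\Pi^0\iota_x$ to constants. It does not depend on the frames. By Proposition \ref{prop:pair},
\begin{equation}\label{eq:gram}
e_x^*e_y=E^k(x,y)\,\gamma(x,y,k)
\end{equation}
on a fixed neighborhood of the diagonal, where $\gamma$ is a symbol.

We write $1_r$ for the indicator function of the ball $\{|z|\leqslant r\}\subset M$.

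\begin{lem}\label{lem:complete}
Suppose that $j_0$ is sufficiently $\mathcal C^0$-close to $j$. Then $\|\gamma(x,x,k)-\id\|\leqslant2/3$, and for every small $r>0$ and all large $k$,
$$\|u\|\leqslant2\sup_{|\zeta|\leqslant r}|B_xu(\zeta)|+2\|(1-1_r)u\|,\qquad u\in\Hi^0 .$$
\end{lem}

\begin{proof}
Near $x$, the kernel of $\iota_xB_x$ is $(k/2\pi)^nT(z,z')^ke^{-k|z-z'|^2/2}\pi(x)$. Compare it with the kernel of $P$ by means of Lemma \ref{lem:E}. For $|z|,|z'|\leqslant2r$, the two exponents differ by at most
$$k\bigl(C_0\|j-j_0\|_{\mathcal C^0}+Cr\bigr)|z-z'|^2,$$
where $C_0$ depends only on $n$. The matrix factors differ by $\bigo(r)$, and the region $|z-z'|\geqslant r$ contributes $\bigo(e^{-ck})$. Choose first $j_0$ and then $r$. The Schur test gives $\|1_r(P-\iota_xB_x)\|\leqslant1/4$. Hence
$$\|1_r(\Pi^0-\iota_xB_x)\|\leqslant1/2 .$$
The inequality of the lemma follows, because $\|1_r\iota_xp\|\leqslant\sup_{|z|\leqslant r}|p|$. For the bound on $\gamma$, test the same estimate on the sections $\iota_xv$ with $v$ a constant unit vector. They are concentrated in $\{|z|\leqslant r\}$, have norm $1+o(1)$, and are fixed by $\iota_xB_x$ up to $o(1)$.
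\end{proof}

From now on $j_0$ and $r_0$ are fixed.

\subsection{Polynomial amplitudes}\label{sec:DA}

Let $0<\rho\leqslant1/4$ be a small number, to be fixed in Lemma \ref{lem:reduce}. In expressions such as $\bigo(\rho)$ or $\bigo(\rho^2+k^{-1})$, the constant is independent of $\rho$. Exponential rates and the threshold for $k$ may depend on $\rho$.

Let $\Da$ be the Hilbert space of $A_x$-valued holomorphic functions on $\{|z|<\rho\}$ in which the monomials are orthogonal and
$$\|z^\nu\|^2=\rho^{2|\nu|}\,\nu!/|\nu|! .$$
This norm is invariant under the unitary group. A homogeneous polynomial of degree $m$ satisfies
\begin{equation}\label{eq:hom}
|p(z)|\leqslant(|z|/\rho)^m\|p\| .
\end{equation}

Let $\Fo\subset\Da$ be the space of polynomials of degree at most $\rho^3k$. Let $\tau$ be the orthogonal projector onto $\Fo$, and $\varpi$ the one onto the constants. Put $Z_l=\tau z_l$, acting on $\Fo$. A computation on monomials gives
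\begin{equation}\label{eq:Z}
\|z_l\|_{\Da\to\Da}=\rho,\qquad\|k^{-1}\partial_{z_l}\|_{\Fo\to\Fo}\leqslant\rho^2,\qquad\sum_lZ_lZ_l^*=\rho^2(\id-\varpi).
\end{equation}
By \eqref{eq:hom}, any polynomial $p$ of degree at most $\rho^3k+1$ satisfies
\begin{equation}\label{eq:tail}
\sup_{|z|\leqslant\rho/2}|p|\leqslant2\|p\|,\qquad|p(z)|\,e^{-k|z|^2/2}\leqslant Ck^{1/2}\|p\|\,e^{-k|z|^2/4}.
\end{equation}
So, up to $\bigo(e^{-ck})\|p\|$, the section $\iota_xp$ is a packet supported in $\{|z|\leqslant\rho/4\}$ whose amplitude is bounded by $2\|p\|$.

Define
$$U_x=\Pi^0\iota_x:\Fo\to\Hi^0 .$$
These maps are uniformly bounded. A change of frames acts on $\Fo$ by a unitary map preserving the constants. Thus $\Fo$ is the fiber of a Hermitian bundle over $M$, in which the constants form the subbundle $L^k\otimes A$.

Let each of $\mathcal E_x,\mathcal E'_x$ stand either for $U_x$ or for a derivative $k^{-m}\nabla^me_x$. Proposition \ref{prop:pair} and \eqref{eq:brackets} give
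\begin{equation}\label{eq:gram2}
\|\mathcal E_x^*\mathcal E'_y\|\leqslant C\bigl(|E(x,y)|^k+e^{-ck}\bigr)\qquad\text{on }M^2,
\end{equation}
with $c$ independent of the orders of the derivatives.

A family of linear maps between the spaces $\Fo$ and $\Da$, written in given local frames, is called \emph{tame} if each of its derivatives in $x$ is locally bounded in operator norm, uniformly in $k$. A \emph{tame section} of $\op{End}\Fo$ is a finite sum of compactly supported tame families, each in its own frames.

\begin{lem}\label{lem:wick}
Let $h$ be a holomorphic function on a fixed complex ball around $x$ containing $\op{supp}\chi_x$. Assume that it takes values in $\op{Hom}(A_x,\C^q)$ and depends smoothly on $x$. If $\rho$ is small, then
$$K_h=B_x\Pi^0h\,\iota_x:\Fo\to\Da$$
is tame, with a norm bounded independently of $\rho$. Moreover $K_1=\gamma(x,x,k)+\bigo(\rho)$. If $h$ is scalar and vanishes to second order at $x$, then $K_h=\bigo(\rho^2+k^{-1})$.
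\end{lem}

\begin{proof}
Define an entire function $a_h(\zeta,\theta)$, with values in $\op{End}A_x$, by
$$B_x\Pi^0h\,\iota_x(e^{kz\cdot\theta}v)(\zeta)=e^{k\zeta\cdot\theta}a_h(\zeta,\theta)v .$$
By Proposition \ref{prop:pair} and \eqref{eq:brackets}, there is $r_1>0$, independent of $\rho$, such that $a_h$ is a symbol in $(x,\zeta,\theta)$ for $|\zeta|,|\theta|\leqslant r_1$. We have $a_1(0,0)=\gamma(x,x,k)$. If $h$ is scalar, then $a_h=h\,a_1+\bigo(k^{-1})$, where $h$ is evaluated at $(z,\bar z)=(\zeta,\theta)$.

Write $a_h=\sum a_{\nu\nu'}\zeta^\nu\theta^{\nu'}$. Differentiating the definition at $\theta=0$, we obtain the exact formula
$$K_h=\sum a_{\nu\nu'}\,z^\nu(k^{-1}\partial_z)^{\nu'}\qquad\text{on polynomials.}$$
By Cauchy's inequalities, $a_{\nu\nu'}$ and each of its $x$-derivatives are $\bigo\bigl((\sqrt n/r_1)^{|\nu|+|\nu'|}\bigr)$. All the assertions now follow from \eqref{eq:Z} when $\rho\ll r_1$.
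\end{proof}

By Lemmas \ref{lem:complete} and \ref{lem:wick}, the operator $\Sigma=\tau B_xU_x=\tau K_1$ is invertible on $\Fo$ for small $\rho$. Its inverse is tame and has norm at most $4$.

\begin{lem}\label{lem:repr}
Let $u\in\Hi^0$ satisfy $\|B_xu\|_\Da=\bigo(1)$ and $\|(1-1_{\rho/2})u\|=\bigo(e^{-ck})$. Then, for some $c'>0$,
$$u=U_x\Sigma^{-1}\tau B_xu+\bigo(e^{-c'k}).$$
\end{lem}

\begin{proof}
Let $v\in\Hi^0$ be the difference $u-U_x\Sigma^{-1}\tau B_xu$. By \eqref{eq:tail} and Corollary \ref{cor:off}, $(1-1_{\rho/2})v$ is exponentially small. The function $B_xv$ is bounded in $\Da$, and $\tau B_xv=0$. By \eqref{eq:hom}, it is $\bigo(2^{-\rho^3k})$ on $\{|\zeta|\leqslant\rho/2\}$. Apply Lemma \ref{lem:complete} with $r=\rho/2$.
\end{proof}

\subsection{Variation of the base point}

We identify a real tangent vector $X$ at $x$ with its coordinates $(X_l)\in\C^n$.

\begin{prop}\label{prop:conn}
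Work in local frames, and let $X$ be a real vector field. There are a real function $\vartheta$ and a tame family $H_X\in\op{End}\Fo$ such that
$$k^{-1}X.U_x=U_xH_X+\bigo(e^{-ck}),\qquad H_X=i\vartheta+\sum_l\overline{X_l}\,Z_l+\bigo(\rho^2+k^{-1}).$$
\end{prop}

\begin{proof}
Let $p\in\Fo$ with $\|p\|\leqslant1$. The derivative of the cutoff is negligible by \eqref{eq:tail}. So
$$k^{-1}X.(\iota_xp)=h\,\iota_xp+\sum_lh_l\,\iota_x(k^{-1}\partial_{z_l}p)+k^{-1}h'\iota_xp+\bigo(e^{-ck}).$$
Here $h=(X.\beta_{0,x})/\beta_{0,x}$, while $h_l$ and $h'$ come from the variation of the coordinates and of the frame of $A$. All these functions are as in Lemma \ref{lem:wick}, because $\kappa_x$ is analytic for each $x$.

Let $x'$ be a nearby point, with coordinate $z'$ in the chart of $x$. The rays of $\kappa_{x'}$ deviate from their chords only to second order. As in Lemma \ref{lem:E}, we get
$$\beta_{0,x'}(z)=\lambda(x')\exp\bigl(z\cdot\bar z'-\tfrac12|z|^2-\tfrac12|z'|^2+\bigo(|z|^3+|z'|^3)\bigr),$$
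with $|\lambda|=1$ and a smooth remainder. Hence $h=i\vartheta+z\cdot\overline X+h''$, where $h''$ vanishes to second order at $x$.

Now apply $\Pi^0$. The constant term of $h$ gives $i\vartheta U_xp$. The linear term gives $U_x\sum\overline{X_l}Z_lp+\bigo(e^{-ck})$, since $\iota_x(1-\tau)z_lp$ is exponentially small by \eqref{eq:hom} and \eqref{eq:tail}. The remaining terms satisfy the hypotheses of Lemma \ref{lem:repr}, by Lemma \ref{lem:wick}, \eqref{eq:tail} and Corollary \ref{cor:off}. Their contribution to $H_X$ is
$$\Sigma^{-1}\tau\Bigl(K_{h''}+\sum_lK_{h_l}k^{-1}\partial_{z_l}+k^{-1}K_{h'}\Bigr),$$
which is tame and $\bigo(\rho^2+k^{-1})$.
\end{proof}

For a continuous section $C$ of $\op{End}\Fo$, set
$$\Op(C)=\kk^n\int_MU_x\,C(x)\,U_x^*\,d\mu(x)\ \in\op{End}\Hi^0 .$$

\begin{prop}\label{prop:resol}
There is a tame section $C_0$ such that $\Op(C_0)=\id+\bigo(e^{-ck})$.
\end{prop}

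\begin{proof}
By Proposition \ref{prop:jac}, $P=(k/2\pi)^n\int P_{[x]}\,d\mu(x)+\bigo(e^{-ck})$, where
$$P_{[x]}(y,y')=\kk^n\chi_x(y)\chi_x(y')\,F_x^k(y)\,J(x;y,y')\pi(y)\pi(y')\,F_x^{*k}(y').$$
Work locally in $x$, with a partition of unity. Apply Cauchy's formula to $J\pi\pi$ in the $2n$ real coordinates of $y$ and of $y'$. This gives
$$P_{[x]}=\iint f_{x,w}\,m(x,w,w')\,f_{x,w'}^*\,dw\,dw' .$$
Here $w$ and $w'$ run over a torus, and $m$ is a smooth matrix independent of $k$. The columns of $f_{x,w}$ are packets with phase $F_x$, whose amplitudes are the Cauchy kernel $\prod_l(w_l-y_l)^{-1}$ times the basis vectors of $\C^q$.

Let $\psi(\lambda)$ equal $\lambda^{-1/2}$ near $1$ and $0$ near $0$, so that $\Pi^0=\psi(P)P\psi(P)$. By Proposition \ref{prop:pair} and the identity $[\beta_\zeta,F_x]=1$, the function $B_x\psi(P)f_{x,w}$ is a symbol in $(x,w,\zeta)$ on a ball in $\zeta$ independent of $\rho$. For small $\rho$, it is therefore bounded in $\Da$ together with its $x$-derivatives. Corollary \ref{cor:off} and Lemma \ref{lem:repr} give
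$$\psi(P)f_{x,w}=U_xp_{x,w}+\bigo(e^{-ck}),\qquad p_{x,w}=\Sigma^{-1}\tau B_x\psi(P)f_{x,w}.$$
We take $C_0(x)=\iint p_{x,w}\,m(x,w,w')\,p_{x,w'}^*\,dw\,dw'$.
\end{proof}

\section{Existence of the projector}\label{sec:exist}

We view a section $b$ of $\op{End}A$ as a section of $\op{End}\Fo$, acting on the constants and vanishing on their orthogonal complement. Thus $\Op(b)=(k/2\pi)^n\int e_xb(x)e_x^*\,d\mu(x)$.

\subsection{Reduction to constant amplitudes}

\begin{lem}\label{lem:reduce}
If $\rho$ is small enough, there is $c>0$ with the following property. For any tame section $C$, there exist a sequence $b$ bounded in $\Ci(M,\op{End}A)$ and a tame section $C'$ such that
$$\Op(C)=\Op(b)+k^{-1}\Op(C')+\bigo(e^{-ck}).$$
\end{lem}

\begin{proof}
We may work in local frames. Put $\mathcal L_X\Gamma=H_X\Gamma+\Gamma H_X^*$. If $\Gamma$ is tame with compact support, the integral of $(X+\op{div}X)(U\Gamma U^*)$ vanishes. By Proposition \ref{prop:conn},
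\begin{equation}\label{eq:ipp}
\Op(\mathcal L_X\Gamma)=-k^{-1}\Op\bigl((X+\op{div}X)\Gamma\bigr)+\bigo(e^{-ck}).
\end{equation}

Let $Y_l$ be the vector field whose coordinates are the $l$-th basis vector of $\C^n$. Set $\mathcal L_l^\pm=\frac12(\mathcal L_{Y_l}\pm i\mathcal L_{jY_l})$. The terms $i\vartheta$ cancel, and
$$\mathcal L_l^+\Gamma=Z_l\Gamma+\bigo(\rho^2+k^{-1})\|\Gamma\|,\qquad\mathcal L_l^-\Gamma=\Gamma Z_l^*+\bigo(\rho^2+k^{-1})\|\Gamma\| .$$
Consider the following map of $\op{End}\Fo$, which involves no derivative in $x$:
$$\mathcal K\Gamma=\varpi\Gamma\varpi+\rho^{-2}\sum_l\Bigl(\mathcal L_l^+(Z_l^*\Gamma)+\mathcal L_l^-(\varpi\Gamma Z_l)\Bigr).$$
By \eqref{eq:Z}, its main part is $\varpi\Gamma\varpi+(\id-\varpi)\Gamma+\varpi\Gamma(\id-\varpi)=\Gamma$. Hence $\mathcal K=\id+\bigo(\rho+\rho^{-1}k^{-1})$.

We now fix $\rho$, so small that $\|\mathcal K-\id\|\leqslant1/2$ for large $k$. Then $\Gamma=\mathcal K^{-1}C$ is tame and has the same support as $C$. Take $b=\varpi\Gamma\varpi$, and apply \eqref{eq:ipp} to the other terms of $C=\mathcal K\Gamma$.
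\end{proof}

\begin{prop}\label{prop:positive}
There exist a positive definite symbol $b$ with values in $\op{End}A$, with leading coefficient $b_0(x)=\gamma_0(x,x)^{-1}$, and a continuous section $R\geqslant0$ of $\op{End}\Fo$ with $\sup\|R\|=\bigo(k^{-\infty})$, such that
$$\Op(b)+\Op(R)=\id+\bigo(e^{-ck}).$$
\end{prop}

\begin{proof}
Start from Proposition \ref{prop:resol} and apply Lemma \ref{lem:reduce} $N$ times. We obtain
$$\id=\Op\Bigl(\sum_{\ell<N}k^{-\ell}b^{(\ell)}\Bigr)+k^{-N}\Op(C_N)+\bigo(e^{-ck}),$$
with $c$ independent of $N$. Let $N=N(k)$ tend to infinity so slowly that the $\mathcal C^N$ norms of the $b^{(\ell)}$ for $\ell<N$, the supremum of $\|C_N\|$ and the constant in the error are all at most $k^{1/2}$. Taking Hermitian parts, we get
\begin{equation}\label{eq:first}
\id=\Op(b')+\Op(R')+\bigo(e^{-ck/2}).
\end{equation}
Here $b'$ is bounded in $\Ci$, and $\epsilon:=2\sup\|R'\|$ is $\bigo(k^{-\infty})$.

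The remainder $R'$ has no sign. To correct this, apply Lemma \ref{lem:reduce} once to the tame section $\id_\Fo$. This gives Hermitian $b''$ and $C''$ such that
$$\Op(\id_\Fo-k^{-1}C'')-\Op(b'')=\bigo(e^{-ck}).$$
Add $\epsilon$ times this relation to \eqref{eq:first}. We obtain the desired identity with
$$b=b'-\epsilon b'',\qquad R=R'+\epsilon(\id_\Fo-k^{-1}C''),$$
and $R\geqslant0$ for large $k$.

It remains to expand $b$, which so far is only bounded in $\Ci$. We have $e_y^*\Op(b)e_y=\gamma(y,y,k)+\bigo(k^{-\infty})$. By \eqref{eq:gram}, \eqref{eq:gram2} and Laplace's method, for every $N$
$$\sum_{\ell<N}k^{-\ell}\mathcal M_\ell b\,(y)=\gamma(y,y,k)+\bigo(k^{-N})$$
uniformly in $y$. The $\mathcal M_\ell$ are differential operators, and $\mathcal M_0b=\gamma_0b\gamma_0$ with $\gamma_0=\gamma_0(y,y)$. The error is bounded in $\Ci$, so by interpolation it is $\bigo(k^{1-N})$ in every $\mathcal C^m$ norm. By Lemma \ref{lem:complete}, $\gamma_0$ is positive definite. Solving for $\mathcal M_0b$, we see that an expansion of $b$ modulo $\bigo(k^{-m})$ yields one modulo $\bigo(k^{-m-1})$. By induction $b$ is a symbol, and $b_0=\gamma_0^{-1}$.
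\end{proof}

\subsection{Absorbing a positive remainder}

Let $(\Delta_\nu)$ be the partition of $M$ into the Voronoi cells of a maximal $k^{-1}$-separated set. Each cell has diameter at most $2/k$ and contains an open ball of radius $1/(2k)$.

\begin{lem}\label{lem:absorb}
Let $\mathcal N$ be a Hilbert space of dimension $\bigo(k^n)$. Let $V_0:\mathcal N\to\Ci(M,L^k\otimes A)$ be linear, and let $S_\nu\geqslant0$ be endomorphisms of $\mathcal N$. Then there is a linear map $V_1:\mathcal N\to\Ci(M,L^k\otimes A)$ such that
$$V_0^*V_1=0,\qquad V_1^*V_1=\sum_\nu S_\nu ,$$
and such that for $x\in\Delta_\nu$
$$(\nabla^mV_1u)(x)=\Theta_m(x)S_\nu^{1/2}u,\qquad\|\Theta_m(x)\|\leqslant C_mk^{N_m}.$$
The constants $C_m$ and $N_m$ do not depend on $V_0$ or on the $S_\nu$.
\end{lem}

\begin{proof}
Each cell contains $2\dim\mathcal N$ disjoint balls of radius $k^{-2}$. In each ball choose a bump section of $L^2$ norm $1$, whose derivatives are polynomially bounded in $k$. The span of these sections contains a subspace of dimension $\dim\mathcal N$ orthogonal to the image of $V_0$. Let $I_\nu$ be an isometry from $\mathcal N$ onto this subspace. The images of the $I_\nu$ have disjoint supports, so $V_1=\sum I_\nu S_\nu^{1/2}$ has the required properties.
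\end{proof}

\subsection{Proof of Theorem \ref{th:main}}

With $b$ and $R$ as in Proposition \ref{prop:positive}, define for $u\in\Hi^0$
$$V_0u(x)=\kk^{n/2}b(x)^{1/2}e_x^*u,\qquad S_\nu=\kk^n\int_{\Delta_\nu}U_xR(x)U_x^*\,d\mu(x).$$
Let $V_1$ be given by Lemma \ref{lem:absorb}, and put $V=V_0+V_1$. Then
$$V^*V=\Op(b)+\Op(R)=\id+\bigo(e^{-ck}).$$
We set $\Hi_k=V(\Hi^0)$, so that $\Pi_k=V(V^*V)^{-1}V^*$. The maps $u\mapsto(\nabla^mVu)(x)$ are polynomially bounded. Hence all derivatives of $\Pi_k-VV^*$ are $\bigo(e^{-ck/2})$.

The main term of $VV^*$ is
$$V_0V_0^*(x,y)=\kk^nb(x)^{1/2}\,e_x^*e_y\,b(y)^{1/2}.$$
Near the diagonal it equals $(k/2\pi)^nE^k$ times the symbol $b(x)^{1/2}\gamma(x,y,k)b(y)^{1/2}$, by \eqref{eq:gram}. The leading coefficient of this symbol is the identity on the diagonal.

To estimate the other terms, observe that for any linear map $W$ into $\Hi^0$,
$$\|S_\nu^{1/2}W\|=\|W^*S_\nu W\|^{1/2}\leqslant\bigo(k^{-\infty})\sup_{x'\in\Delta_\nu}\|U_{x'}^*W\| .$$
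For $V_1V_0^*$, use this inequality with $W=\nabla^me_y$. For $V_1V_1^*$, use it with $W=S_{\nu'}^{1/2}$, and then once more to bound $\|U_{x'}^*S_{\nu'}^{1/2}\|=\|S_{\nu'}^{1/2}U_{x'}\|$. Since $|E|$ is Lipschitz, we have $|E(x',y')|^k\leqslant C|E(x,y)|^k+e^{-k}$ whenever $d(x,x'),d(y,y')\leqslant2/k$. So \eqref{eq:gram2} gives
\begin{equation}\label{eq:final}
\bigl|\nabla^m(\Pi_k-V_0V_0^*)\bigr|\leqslant\bigo(k^{-\infty})\bigl(|E|^k+e^{-c_1k}\bigr)\qquad\text{on }M^2,
\end{equation}
with $c_1>0$ independent of $m$.

Let $\Omega$ be a neighborhood of the diagonal on which \eqref{eq:gram} holds and $|E|\geqslant e^{-c_1}$. By \eqref{eq:final}, $E^{-k}(\Pi_k-V_0V_0^*)$ is $\bigo(k^{-\infty})$ on $\Omega$ with all its derivatives. Therefore $(2\pi/k)^nE^{-k}\Pi_k$ is a symbol on $\Omega$, whose leading coefficient is the identity on the diagonal. Multiply it by a cutoff supported in $\Omega$ and equal to $1$ near the diagonal, and call the result $\sigma$.

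The remainder $R_k$ in \eqref{eq:main} then vanishes near the diagonal. Elsewhere, all its derivatives are $\bigo(e^{-ck})$ with a single $c>0$, by \eqref{eq:gram2} and \eqref{eq:final}. \qed

\begin{rem}
The structure $j$ is never extended to the complex domain. Each packet is holomorphic in its own variable, and the base point $x$ enters only through real integration and finitely many derivatives at a time. This is why smoothness suffices. \qed
\end{rem}

\section{Gaussian representatives}\label{sec:rep}

We prove Theorem \ref{th:rep}. Let $\Pi$ be the projector of Theorem \ref{th:main}, extended by zero on the orthogonal complement of $A$ in $\mathbf A$. We work in the algebra $\Al_0$ of $(j,\mathbf A)$ and write $\equiv$ for equality modulo $\Al_\infty$.

Let $\mathcal G\subset\Al_0$ be the $*$-subalgebra of kernels bounded by $Ck^ne^{-ckd^2}$ for some $C$ and $c$. It contains $\Pi$ by Corollary \ref{cor:gauss}.

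Every element of $\Al_0$ is congruent to an element of $\mathcal G$. Indeed, the term $k^{n-\ell}E^k\sigma_\ell$ of its expansion is bounded by $C_\ell k^{n-|\ell|/2}e^{-ckd^2}$, with $c$ independent of $\ell$. It suffices to sum these terms over $|\ell|\leqslant N(k)$, where $N(k)$ grows slowly enough.

\subsection{An approximate isometry}

The projectors $\Pi$ and $\Pi'$ have the same symbol, so $Y=\Pi\Pi'\Pi-\Pi$ lies in $\Al_1$. Let $W$ be an asymptotic sum of the binomial series for $\Pi'\Pi(1+Y)^{-1/2}$. Then $W^*W\equiv\Pi$ and $\Pi'W\equiv W\equiv W\Pi$. The operator $\Pi'-WW^*$ belongs to $\Al_1$ and is congruent to its own square. Hence $WW^*\equiv\Pi'$.

Replace $W$ by a congruent element of $\mathcal G$ and multiply it on the right by $\Pi$. We may then assume that $W\in\mathcal G$ and $W=W\Pi$. The self-adjoint operator $R=W^*W-\Pi$ lies in $\mathcal G\cap\Al_\infty$. The geometric mean of the two corresponding bounds gives
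$$|R(x,y)|\leqslant\bigo(k^{-\infty})\,e^{-ck\,d(x,y)^2}.$$

\subsection{Correction}

Put $\epsilon=\sup_x\int|R(x,y)|\,d\mu(y)$, which is $\bigo(k^{-\infty})$. For $x\in M$, define a Hermitian form on $\Hi_k$ by
$$q_x(u)=\epsilon|u(x)|^2+\int_M\Bigl(\tfrac12|R(x,y)|\bigl(|u(y)|^2-|u(x)|^2\bigr)-\op{Re}\,u(x)^*R(x,y)u(y)\Bigr)d\mu(y).$$
By symmetry, $\int q_x(u)\,d\mu(x)=\epsilon\|u\|^2-u^*Ru$. Moreover
\begin{equation}\label{eq:q}
0\leqslant q_x(u)\leqslant\epsilon|u(x)|^2+\int_M|R(x,y)|\,|u(y)|^2\,d\mu(y).
\end{equation}
Apply Lemma \ref{lem:absorb} to the bundle $\mathbf A$, with $\mathcal N=\Hi_k$, $V_0=W$ and $u^*S_\nu u=\int_{\Delta_\nu}q_x(u)\,d\mu(x)$. The map
$$V=(1+\epsilon)^{-1/2}(W+V_1)$$
is an exact isometry on $\Hi_k$. Hence $\Pi''=VV^*$ is an orthogonal projector.

Apply \eqref{eq:q} to the columns $u$ of $\Pi(\cdot,y)$ and of its derivatives in $y$, and use Corollary \ref{cor:gauss}. We obtain $q_x(u)\leqslant\bigo(k^{-\infty})e^{-ck\,d(x,y)^2}$. By Lemma \ref{lem:absorb}, $V_1\Pi$ then belongs to $\mathcal G\cap\Al_\infty$. Therefore $\Pi''$ satisfies the Gaussian bound, and $\Pi''\equiv WW^*\equiv\Pi'$. \qed

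\end{document}
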